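\documentclass[reprint,nofootinbib,amssymb,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Renormalized primordial spectra for a general post-inflationary history}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adiabatic counterterms of the inflationary spectra have been shown to decay when inflation is followed by a single-field epoch with a constant equation of state. We determine their fate for a general history. For the curvature perturbation $\zeta$, this late-time attractor is lost in the most familiar case. If the fields oscillate about a minimum whose smallest mass is $m$, the renormalized spectrum asymptotically exceeds the standard one by at least $m^2/(48\pi^2M_P^2)$. With two fields, the attractor can fail for every constant equation of state. The metric perturbations are nevertheless protected. For any number of interacting scalar fields and irrotational fluids, we prove that the Bardeen potential needs only the counterterm $(\rho+P)/(16\pi^2M_P^4\bar c)$, where $\bar c$ is a mean sound speed. Given the dominant energy condition and a lower bound on the sound speeds, its renormalized spectrum is then UV finite at all times and differs from the standard one by $O(H^2/M_P^2)$, uniformly in wavenumber. This holds for any expansion history and any bounded infrared weighting of the subtraction.
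\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Inflation explains the primordial perturbations as amplified vacuum fluctuations~\cite{Starobinsky:1979,Mukhanov:1981}, and the cosmic microwave background (CMB) now measures their amplitude at the percent level~\cite{Planck}. The predictions being tested come from bare two-point functions, which are ultraviolet (UV) divergent at coincident points. Parker observed that removing the divergence by adiabatic subtraction~\cite{ParkerFulling,ParkerToms} changes the spectrum on all scales~\cite{Parker:2007}. If the counterterms are evaluated at horizon exit, the predictions are altered substantially~\cite{Agullo}.

There have been three kinds of response. One is that no subtraction is needed at separated points~\cite{Finelli}, or that it should not be applied outside the horizon~\cite{Durrer}. Another is to modify the counterterms so that they are suppressed in the infrared (IR)~\cite{Ferreiro,DuranRomero}. In this approach, Ref.~\cite{DuranRomero} recently showed that the subtraction and its finite ambiguities fade away during single-field slow-roll inflation.

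The third response, due to Urakawa and Starobinsky~\cite{Urakawa}, is to keep the subtraction as it is and follow it to late times. It was extended to a varying sound speed during inflation in Ref.~\cite{Alinea}, and smooth transitions have been studied for tensors in Ref.~\cite{Hoory}. The work closest to ours is that of Pla and Stefanek~\cite{PS}. They matched inflation to an epoch with constant equation of state $w>-1/3$, and found that the counterterms for the curvature perturbation $\zeta$ and the tensor modes $h$ decay exponentially with the number of e-folds. They concluded that the standard superhorizon spectra are a late-time attractor in any post-inflationary universe.

For the scalars, that calculation uses the relation $z''/z=a''/a$ after inflation, where $z$ is the Mukhanov pump field and $a$ is the scale factor. The relation holds for one canonical field with constant $w$. It does not hold for an oscillating inflaton, and $z''/z$ no longer gives the counterterm when there are several fields. Whether the attractor survives in these situations has therefore remained open.

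Here we show that for $\zeta$ it does not. Whenever canonical fields settle into a nondegenerate minimum of zero energy, the $\zeta$ counterterm retains a piece proportional to their mass squared. We also construct models with any prescribed constant $w$ in which it grows without bound. We then show that a much stronger attractor holds for the Bardeen potential $\Psi$~\cite{Bardeen}. Its counterterm depends only on the background velocities and sound speeds, and contains no derivative of the potential. This gives explicit bounds on the effect of renormalization that require neither slow roll nor a constant equation of state. They are independent of the number of fields and, for $\Psi$, apply on both sides of the horizon. As in Ref.~\cite{PS}, we work with equal-time spectra in linear perturbation theory.

In Sec.~\ref{sec:two} we define the class of models and give the counterterms. Section~\ref{sec:three} shows how the attractor fails for $\zeta$, and Sec.~\ref{sec:four} establishes it for the metric. We conclude in Sec.~\ref{sec:conc}. The UV and late-time estimates are proved in Appendices~\ref{app:UV} and~\ref{app:late}.

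\section{Quantum fluctuations in a general background}
\label{sec:two}

We consider $n$ scalar fields with the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{M_P^2}{2}R+P(X^{IJ},\phi^K)\right],
\label{eq:action}
\end{equation}
where $X^{IJ}=-\frac12\partial_\mu\phi^I\partial^\mu\phi^J$, $P$ is smooth, and $M_P$ is the reduced Planck mass~\cite{Langlois,Arroja}. This class contains canonical fields with any potential and field-space metric. It also contains irrotational barotropic fluids, such as radiation ($P\propto X^2$), and arbitrary couplings of this form among all these components.

The background is smooth and spatially flat, with $H=\dot a/a>0$ and $\eps=-\dot H/H^2$. Dots and primes denote derivatives with respect to cosmic time $t$ and conformal time $\tau$. With $L(\phi,\dot\phi)=P(\frac12\dot\phi^I\dot\phi^J,\phi)$, we define the symmetric matrices
\begin{equation}
G_{IJ}=\frac{\partial P}{\partial X^{IJ}}\,,\qquad K_{IJ}=\frac{\partial^2L}{\partial\dot\phi^I\partial\dot\phi^J}\,,
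\end{equation}
and the momenta $p_I=\partial L/\partial\dot\phi^I=G_{IJ}\dot\phi^J$. We assume that $K$ and $G$ are positive definite, so there are no ghosts or gradient instabilities. The sound speeds $c_A>0$ are defined by
\begin{equation}
Ge_A=c_A^2Ke_A\,,\qquad e_A^TKe_B=\delta_{AB}\,.
\label{eq:speeds}
\end{equation}
The background pressure is $P$. Writing $\dot\phi=\sum_A\dot\phi_Ae_A$, we have
\begin{equation}
\rho+P=p_I\dot\phi^I=\sum_Ac_A^2\dot\phi_A^2=2\eps M_P^2H^2\,.
\label{eq:enthalpy}
\end{equation}

There is no anisotropic stress at first order, so the longitudinal-gauge metric is~\cite{MFB}
\begin{equation}
ds^2=-(1+2\Psi)dt^2+a^2\big[(1-2\Psi)\delta_{ij}+h_{ij}\big]dx^idx^j .
\end{equation}
The gauge-invariant field perturbations and the comoving curvature perturbation are
\begin{equation}
Q^I=\delta\phi^I+\frac{\dot\phi^I}{H}\Psi\,,\qquad \zeta=\frac{Hp_IQ^I}{\rho+P}\,.
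\end{equation}
The momentum constraint $\dot\Psi+H\Psi=p_I\delta\phi^I/(2M_P^2)$ can then be written as
\begin{equation}
\frac{d}{dt}\left(\frac{a\Psi}{H}\right)=a\,\eps\,\zeta\,.
\label{eq:momentum}
\end{equation}

For any linear perturbation $O$, the spectrum is defined by $\langle O^2\rangle=\int\cP_O\,dk/k$, and the renormalized spectrum is $\cP^{\rm reg}_O=\cP_O-\cP^{\rm ct}_O$. We use the standard rule~\cite{ParkerToms,PS}: $\cP_O^{\rm ct}$ consists of those orders of the adiabatic expansion that contain a UV divergence, and is subtracted for all $k$ and $t$. The state may be any homogeneous and isotropic state that approaches the Minkowski vacuum at large $k$. The precise condition, Eq.~\eqref{eq:state}, is imposed at one time only and is met by the Bunch--Davies vacuum. For the UV finiteness of $\langle\zeta^2\rangle$ and $\langle h^2\rangle$, one assumes as usual that the state is Hadamard.

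We begin with the Bardeen potential. In Appendix~\ref{app:UV} we prove that, for some $\delta>0$ and uniformly on compact time intervals,
\begin{equation}
\cP_\Psi(k,t)=\frac{1}{16\pi^2M_P^4}\sum_Ac_A\dot\phi_A^2+O(k^{-\delta})
\label{eq:PsiUV}
\end{equation}
as $k\to\infty$. Thus $\langle\Psi^2\rangle$ diverges only logarithmically, and the leading adiabatic term removes the divergence at all times. Using Eq.~\eqref{eq:enthalpy}, the counterterm is
\begin{equation}
\cP^{\rm ct}_\Psi=\frac{\rho+P}{16\pi^2M_P^4\,\bar c}=\frac{\eps H^2}{8\pi^2M_P^2\,\bar c}\,,
\label{eq:PsiCT}
\end{equation}
where $\bar c$ is the harmonic mean of the $c_A$ with weights $c_A^2\dot\phi_A^2/(\rho+P)$. The counterterm vanishes when $\rho+P=0$. For one canonical field, Eq.~\eqref{eq:PsiUV} is the familiar short-wavelength amplitude of $\Psi$~\cite{MFB}. What matters here is that it keeps this form in the whole class~\eqref{eq:action}, even when sound speeds cross.

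The tensor modes depend on the matter only through $a(t)$. Their counterterm is the known one~\cite{Parker:2007,PS}, which with $a''/a=(2-\eps)a^2H^2$ reads
\begin{equation}
\cP^{\rm ct}_h=\frac{1}{\pi^2M_P^2}\left[\frac{2k^2}{a^2}+(2-\eps)H^2\right].
\label{eq:hCT}
\end{equation}

For $\zeta$ it will be enough to consider canonical models, $P=G_{IJ}(\phi)X^{IJ}-V(\phi)$, for which all $c_A=1$. The perturbations obey~\cite{SasakiStewart}
\begin{equation}
D_t^2Q+3HD_tQ+\left(\frac{k^2}{a^2}+\mathcal M\right)Q=0\,,
\label{eq:Qeq}
\end{equation}
where $D_t$ is the field-space covariant derivative, $V_I=\nabla_IV$, and
\begin{align}
\mathcal M_{IJ}={}&\nabla_I\nabla_JV-R_{IKLJ}\dot\phi^K\dot\phi^L\nonumber\\
&+\frac{(3-\eps)\dot\phi_I\dot\phi_J}{M_P^2}+\frac{V_I\dot\phi_J+\dot\phi_IV_J}{M_P^2H}\,.
\label{eq:mass}
\end{align}
In a parallel-transported orthonormal frame, $v=aQ$ satisfies $v''+(k^2-U)v=0$ with the symmetric matrix $U=a^2[(2-\eps)H^2-\mathcal M]$. The adiabatic ansatz $v'=\mathcal Rv$ gives $\mathcal R'+\mathcal R^2+k^2=U$, so $\mathcal R=-ik+iU/(2k)+O(k^{-2})$. The covariance of the modes is
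\begin{equation}
(-2\im\mathcal R)^{-1}=\frac{1}{2k}+\frac{U}{4k^3}+\dots\,,
\end{equation}
and these two terms are the ones to be subtracted.

Let a subscript $\sigma$ denote contraction with the unit vector along $\dot\phi^I$. Then $\zeta=v_\sigma/z$ with $z=aM_P\sqrt{2\eps}$, and
\begin{equation}
\cP^{\rm ct}_\zeta=\frac1{z^2}\left(\frac{k^2}{4\pi^2}+\frac{U_{\sigma\sigma}}{8\pi^2}\right).
\end{equation}
For one field $U=z''/z$, and this is the counterterm of Ref.~\cite{PS}. The curvature term in Eq.~\eqref{eq:mass} does not contribute to $U_{\sigma\sigma}$. Wherever $\eps\ne0$, we therefore find the exact relation
\begin{align}
\cP^{\rm reg}_\zeta-\cP_\zeta=\frac{1}{16\pi^2\eps M_P^2}\bigg[&V_{\sigma\sigma}+\frac{2\sqrt{2\eps}\,V_\sigma}{M_P}-\frac{2k^2}{a^2}\nonumber\\
&-(2-7\eps+2\eps^2)H^2\bigg],
\label{eq:zetaCT}
\end{align}
where $V_{\sigma\sigma}$ is the projected covariant Hessian. Unlike Eqs.~\eqref{eq:PsiCT} and~\eqref{eq:hCT}, this expression contains a mass scale that need not decrease with $H$.

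\section{Curvature spectrum after inflation}
\label{sec:three}

Suppose that the fields come to rest, as $t\to\infty$, at a nondegenerate minimum with $V=0$ and masses $m_I\ge m>0$. Then $H\to0$, $a\propto t^{2/3}$ asymptotically (Appendix~\ref{app:late}), and both $\dot\phi$ and the displacement from the minimum are $O(H)$. It follows that $V_\sigma=O(H)$ and $V_{\sigma\sigma}=m_\sigma^2+O(H)$. Here
\begin{equation}
m_\sigma^2(t)=\frac{\sum_Im_I^2\dot\phi_I^2}{\sum_I\dot\phi_I^2}\ge m^2
\end{equation}
is evaluated in the mass basis. Equation~\eqref{eq:zetaCT} becomes
\begin{equation}
\cP^{\rm reg}_\zeta-\cP_\zeta=\frac{m_\sigma^2-2k^2/a^2+O(H)}{16\pi^2\eps M_P^2}\,.
\label{eq:offset}
\end{equation}
Since $V\ge0$ near the minimum, we have $\eps\le3$. Hence, for every $k$ and every state,
\begin{equation}
\liminf_{t\to\infty}\left(\cP^{\rm reg}_\zeta-\cP_\zeta\right)\ge\frac{m^2}{48\pi^2M_P^2}\,.
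\label{eq:failure}
\end{equation}
The standard spectrum is not an attractor, although the averaged equation of state is that of matter. The failure is already present at $k\to0$, so it is unrelated to horizon re-entry.

In the Starobinsky model, the scalar amplitude is $A_s\simeq m^2N_*^2/(24\pi^2M_P^2)$, where $N_*$ is the number of e-folds between horizon exit and the end of inflation. The bound~\eqref{eq:failure} is then $A_s/(2N_*^2)$. In general, $m$ and $A_s$ are set by different parts of the potential, and the bound exceeds the measured $A_s$ for $m\gtrsim10^{-3}M_P$.

The bare spectrum can be controlled as well. Assume that there is no cubic resonance, meaning that the coupling $V_{IJK}$ at the minimum vanishes whenever $m_I=m_J+m_K$. This is automatic for one field or for equal masses. We prove in Appendix~\ref{app:late} that for every $k>0$ there is a number $A(k)>0$ such that
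\begin{align}
\eps\,\cP_\zeta&=\eps A(k)+O(t^{-1/3})\,,\label{eq:bareLimit}\\
\eps\,\cP^{\rm reg}_\zeta&=\eps A(k)+\frac{m_\sigma^2}{16\pi^2M_P^2}+O(t^{-1/3})\,,\label{eq:regLimit}
\end{align}
with constants that depend on $k$. The frozen amplitude $A(k)$ is the standard prediction.

For a single field, $\eps$ vanishes twice per period, and one might suspect that the resulting singularity of $\zeta$ is to blame. It is not. The offset survives in Eq.~\eqref{eq:regLimit}, where the singular factor has been removed. Moreover, for a $U(1)$-symmetric complex field with nonzero charge, $\eps$ stays bounded away from zero. In that case $\zeta$ is regular and $\cP_\zeta\to A(k)$, while Eq.~\eqref{eq:failure} still applies. If the limiting orbit is circular, then $\eps\to3/2$ and
\begin{equation}
\cP^{\rm reg}_\zeta\longrightarrow A(k)+\frac{m^2}{24\pi^2M_P^2}\,.
\end{equation}

Even an exactly constant equation of state does not guarantee the attractor. Choose any smooth history $H(t)$ with $\eps>0$, and any smooth function $\Omega(t)$. A single field $\varphi$ reproduces this history if $\dot\varphi=\sqrt{2\eps}M_PH$ and $V_0(\varphi)=(3-\eps)M_P^2H^2$. Since $\varphi$ is monotonic, we may regard $\dot\varphi$ and $\kappa=\Omega/\dot\varphi$ as functions of $\varphi$. In the spirit of the constructions in Ref.~\cite{Achucarro}, we add a second field $s$ and take
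\begin{align}
G_{IJ}d\phi^Id\phi^J&=e^{2\kappa s}d\varphi^2+ds^2\,,\\
V&=V_0+\kappa\dot\varphi^2s+\tfrac12V_2(\varphi)s^2\,,
\end{align}
with $V_2$ arbitrary. On $s=0$, the $s$ equation reduces to $\partial_sV=\kappa\dot\varphi^2$, which holds by construction. The $\varphi$ equation and the Friedmann equation are unchanged. We thus have the same expansion history, on a trajectory with turning rate $|\Omega|$.

On this trajectory $\Gamma^s_{\varphi\varphi}=-\kappa$ and $\Gamma^\varphi_{\varphi\varphi}=0$, so $V_\sigma=\partial_\varphi V_0$ and $V_{\sigma\sigma}=\partial_\varphi^2V_0+\Omega^2$. In an epoch of constant $\eps=3(1+w)/2$, we have $\partial_\varphi V_0=-\sqrt{2\eps}\,V_0/M_P$ and $\partial^2_\varphi V_0=2\eps V_0/M_P^2$. Equation~\eqref{eq:zetaCT} then gives
\begin{equation}
\cP^{\rm reg}_\zeta-\cP_\zeta=\frac{\Omega^2-(2-\eps)H^2-2k^2/a^2}{16\pi^2\eps M_P^2}\,.
\label{eq:turn}
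\end{equation}
For $\Omega=0$, this is the decaying counterterm of Ref.~\cite{PS}. Now let $\Omega$ vanish during inflation, so that $s$ decouples from $\zeta$ there, and switch it on afterwards. For any $w>-1/3$, the difference~\eqref{eq:turn} can be made to approach any positive number or to diverge. The fate of the $\zeta$ counterterm is therefore not determined by the expansion history at all.

\section{Metric spectra after inflation}
\label{sec:four}

We now return to the general action~\eqref{eq:action}. The counterterm~\eqref{eq:PsiCT} is independent of $k$. Hence $\cP_\Psi^{\rm reg}-\cP_\Psi$ tends to zero if and only if $(\rho+P)/\bar c\to0$, and the convergence is then uniform in $k$. Assume the dominant energy condition $\eps\le3$ and a bound $c_A\ge c_{\min}>0$. Equations~\eqref{eq:PsiCT} and~\eqref{eq:hCT} give, at all times,
\begin{align}
0\le\cP_\Psi-\cP^{\rm reg}_\Psi&\le\frac{3H^2}{8\pi^2M_P^2c_{\min}}&&\text{for all }k\,,\label{eq:mainPsi}\\
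\left|\cP_h-\cP^{\rm reg}_h\right|&\le\frac{4H^2}{\pi^2M_P^2}&&\text{for }k\le aH\,.\label{eq:mainh}
\end{align}
The first bound is saturated by canonical fields whenever $V=0$. Both apply to all canonical models with $V\ge0$ along the trajectory, with $c_{\min}=1$, including those that violate the $\zeta$ attractor.

Let inflation end after $N_0$ e-folds, with scale factor $a_0$ and Hubble rate $H_0$. At any later time at which $aH\le a_0H_0$, we have
\begin{equation}
H^2\le H_0^2\,e^{-2(N-N_0)}\,.
\end{equation}
The counterterms thus decay exponentially however $w$ varies in between. For constant $w$ they decay as $e^{-3(1+w)(N-N_0)}$, which is the rate found in Ref.~\cite{PS}.\footnote{Inside the horizon, $\cP_h^{\rm ct}$ is dominated by the flat-space zero-point term. It redshifts as $a^{-2}$, like the bare spectrum, so its relative size is set by the inverse occupation number of the mode.}

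It remains to connect $\Psi$ with the primordial amplitude. We define
\begin{equation}
\cI(t)=\int_{t_i}^ta\,\eps\,dt'\,,\qquad f=\frac{H\cI}{a}\,,\qquad\bar\zeta=\frac{\Psi}{f}\,,
\end{equation}
where $t_i$ is the initial time, possibly in the infinite past. The factor $f$ is the usual conversion between $\zeta$ and $\Psi$ for the growing mode~\cite{MFB}. Integrating Eq.~\eqref{eq:momentum} from any time $t_1$ with $\cI(t_1)>0$ gives
\begin{equation}
\bar\zeta(t)=\frac{\cI(t_1)}{\cI(t)}\,\bar\zeta(t_1)+\frac{1}{\cI(t)}\int_{t_1}^ta\,\eps\,\zeta\,dt'\,.
\label{eq:average}
\end{equation}
The weights are nonnegative and add up to one, so $\bar\zeta$ is a time average of $\zeta$. It is regular at the zeros of $\eps$. If $\zeta$ is frozen after $t_1$, then $\bar\zeta$ approaches the same value, with an error proportional to $1/\cI(t)$.

Since $\eps\,dt=d(1/H)$ and both $a$ and $1/H$ are nondecreasing, we have
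\begin{equation}
\frac{a(t_1)}{a(t)}\left(1-\frac{H(t)}{H(t_1)}\right)\le f(t)\le1
\end{equation}
for any $t_1$ between $t_i$ and $t$. Suppose that the comoving Hubble radius is at least as large as it was when the universe had half its size. Choosing $a(t_1)=a(t)/2$ then gives $f\ge1/4$. Dividing Eq.~\eqref{eq:mainPsi} by $f^2$, we arrive at our main result,
\begin{equation}
0\le\cP_{\bar\zeta}-\cP^{\rm reg}_{\bar\zeta}\le\frac{6H^2}{\pi^2M_P^2c_{\min}}\qquad\text{for all }k\,.
\label{eq:main}
\end{equation}
Whatever amplitude the bare theory predicts, the renormalized theory gives the same one up to this error. For a radiation fluid at a temperature of $1$~MeV, the right-hand side is below $10^{-85}$.

Passing to $\bar\zeta$ does not remove the subtraction during inflation. For a canonical field with constant $\eps$, one finds $f=\eps/(1+\eps)$ and $\cP^{\rm ct}_{\bar\zeta}=(1+\eps)^2H^2/(8\pi^2\eps M_P^2)$. At leading order in $\eps$, this is the same large superhorizon counterterm as for $\zeta$. The two variables behave differently only once the background varies on times shorter than $H^{-1}$, or has a rapidly turning trajectory.

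For the nonresonant oscillating models of Sec.~\ref{sec:three}, we can take the late-time limit at any fixed $k>0$. Appendix~\ref{app:late} and Eq.~\eqref{eq:mainPsi} give
\begin{equation}
\cP^{\rm reg}_\Psi\longrightarrow\frac9{25}A(k)\,,\qquad\cP^{\rm reg}_{\bar\zeta}\longrightarrow A(k)\,,
\label{eq:limit}
\end{equation}
with errors $O(t^{-1/3})$. This includes modes that re-enter the horizon and modes that never left it. There is no conflict with Eq.~\eqref{eq:regLimit}. The time average~\eqref{eq:average} smooths out the short-distance singularity responsible for the offset, so subtracting and averaging do not commute.

The choice of variable is essentially forced. Consider $O=\lambda_1\Psi+\lambda_2\zeta$ with bounded coefficients $\lambda_{1,2}(t)$. The adiabatic expansion solves the equations of motion order by order, so Eq.~\eqref{eq:momentum} fixes the counterterm of the cross spectrum,
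\begin{equation}
\eps\,\cP^{\rm ct}_{\Psi\zeta}=\frac{\dot\cP^{\rm ct}_\Psi}{2H}+(1+\eps)\cP^{\rm ct}_\Psi\,.
\end{equation}
Near a nondegenerate minimum this is $O(H)$. Together with Eq.~\eqref{eq:offset}, it gives
\begin{equation}
\eps\left(\cP^{\rm reg}_O-\cP_O\right)=\frac{\lambda_2^2m_\sigma^2}{16\pi^2M_P^2}+o(1)\,.
\end{equation}
The attractor therefore requires $\lambda_2\to0$.

Finally, we consider other schemes. The prescriptions of Refs.~\cite{Ferreiro,DuranRomero} amount to multiplying the $k$-independent counterterm by a bounded function $W(k,t)$ that tends to one in the UV. An example is $W=k^3/(k^2+a^2\mu^2)^{3/2}$, with $\mu$ a new mass scale. For any such $W$, the bounds~\eqref{eq:mainPsi}, \eqref{eq:mainh} and~\eqref{eq:main} hold in absolute value after multiplication by $\max(1,\sup|W|)$. The late-time metric spectra are thus the same in all these schemes. By contrast, the offset in Eq.~\eqref{eq:regLimit} is multiplied by $W$, so the late-time $\zeta$ spectrum is scheme dependent. It agrees with the standard one only if $W\to0$ at fixed $k$, as in the example just given.\footnote{The resummed counterterm in the appendix of Ref.~\cite{PS} is also IR suppressed. However, it is proportional to $(k^2-z''/z)^{-1/2}$, which is not real on superhorizon scales during inflation.}

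\section{Conclusions}
\label{sec:conc}

We have followed the adiabatically renormalized spectra through a general post-inflationary history. The attractor of Ref.~\cite{PS} does not extend to $\zeta$ in general. It fails for oscillations about any nondegenerate minimum of zero energy, and it can fail for any constant equation of state once there are two fields. We regard the offset as a defect of the prescription applied to $\zeta$, and do not propose it as an observable signal.

The attractor does hold for the metric. Equations~\eqref{eq:mainPsi}, \eqref{eq:mainh} and~\eqref{eq:main} bound the effect of renormalization by the instantaneous value of $H^2/M_P^2$. They do so for any number of fields, through any reheating dynamics described by the action~\eqref{eq:action}, and with no new scale in the subtraction. Our analysis does not cover loop corrections, dissipative or collisionless matter, exactly vanishing sound speeds, or the nonlinear fragmentation of the condensate.

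\appendix

\section{Adiabatic regularization of the Bardeen potential}
\label{app:UV}

We first express $\Psi$ in canonical variables, using the standard flat-gauge reduction~\cite{Langlois,Arroja}. The spatial metric is $a^2\delta_{ij}$, the lapse is $1+\alpha$, the shift is $N_i=\partial_i\chi$, and the field perturbations are $Q^I$. The time shift to longitudinal gauge gives $\Psi=-H\chi$. Define $u^I=\dot Q^I-\alpha\dot\phi^I$ and $C_{IJ}=\partial p_I/\partial\phi^J$, and let $L_I$ and $L_{IJ}$ be derivatives of $L$ with respect to the fields. Up to spatial total derivatives, the quadratic Lagrangian is
\begin{align}
\frac{\mathcal L_2}{a^3}={}&\tfrac12K_{IJ}u^Iu^J+C_{IJ}u^IQ^J+\tfrac12L_{IJ}Q^IQ^J\nonumber\\
&+\alpha L_IQ^I-3M_P^2H^2\alpha^2-\frac{G_{IJ}}{2a^2}\partial_iQ^I\partial_iQ^J\nonumber\\
&+\left(p_IQ^I-2M_P^2H\alpha\right)\frac{\nabla^2\chi}{a^2}\,.
\end{align}
Varying $\chi$ gives $\alpha=p_IQ^I/(2M_P^2H)$. This contains no derivatives of $Q$, so the canonical momenta are $\pi_I=a^3(K_{IJ}u^J+C_{IJ}Q^J)$. Varying $\alpha$ gives
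\begin{equation}
\frac{2M_P^2}{a^2}\nabla^2\Psi=\frac{\dot\phi^I\pi_I}{a^3}-L_IQ^I+3Hp_IQ^I\,.
\end{equation}
With the background equation $\dot p_I+3Hp_I=L_I$, we obtain
\begin{equation}
\Psi_{\bf k}=-\frac{\dot\phi^I\pi_{I{\bf k}}-a^3\dot p_IQ^I_{\bf k}}{2M_P^2ak^2}\,.
\label{eq:PsiCan}
\end{equation}

Set $\mathsf m=K^{-1}/a^3$ and $\mathsf g=aG$. After eliminating $\alpha$, the Hamiltonian of each real mode is
\begin{equation}
\tfrac12\pi^T\mathsf m\,\pi+\pi^TBQ+\tfrac12Q^T(k^2\mathsf g+D)Q\,,
\end{equation}
where $B$ and $D$ are smooth real matrices independent of $k$. The vector $x=(\sqrt k\,Q,\pi/\sqrt k)$ satisfies $\dot x=(k\mathcal A+E)x$, with
\begin{equation}
\mathcal A=\begin{pmatrix}0&\mathsf m\\-\mathsf g&0\end{pmatrix},\qquad E=\begin{pmatrix}B&0\\-D/k&-B^T\end{pmatrix}.
\end{equation}
Its symmetrized covariance $\Gamma(k,t)$ is real and symmetric, and evolves as $\dot\Gamma=(k\mathcal A+E)\Gamma+\Gamma(k\mathcal A+E)^T$.

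At leading adiabatic order, each normal mode~\eqref{eq:speeds} is an oscillator in its ground state. The covariance is then
\begin{equation}
\Gamma_0=\diag\left(F,\tfrac14F^{-1}\right),\qquad F=\sum_A\frac{e_Ae_A^T}{2a^2c_A}\,.
\end{equation}
The matrix $F$ is smooth even when sound speeds cross, because $2a^2F=K^{-1/2}(K^{-1/2}GK^{-1/2})^{-1/2}K^{-1/2}$. It obeys $4F\mathsf gF=\mathsf m$, which implies $\mathcal A\Gamma_0+\Gamma_0\mathcal A^T=0$. Our condition on the state is that, at one time $t_1$ and for some $0<\delta\le1$,
\begin{equation}
\Gamma(k,t_1)=\Gamma_0(t_1)+O(k^{-\delta})\qquad(k\to\infty)\,.
\label{eq:state}
\end{equation}
In canonical models with $\|U\|$ integrable at $\tau=-\infty$, the Bunch--Davies vacuum satisfies this with $\delta=1$. Indeed, its mode matrix solves
\begin{equation}
v(\tau)=\frac{e^{-ik\tau}}{\sqrt{2k}}+\int_{-\infty}^\tau d\tau'\,\frac{\sin k(\tau-\tau')}{k}\,U(\tau')v(\tau')\,,
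\end{equation}
and iteration shows that $v$ and $v'$ have relative corrections $O(1/k)$.

We now show that Eq.~\eqref{eq:state} propagates to all times. With $\Sigma=BF+FB^T-\dot F$, direct substitution gives
\begin{equation}
E\Gamma_0+\Gamma_0E^T-\dot\Gamma_0=\diag\left(\Sigma,-\tfrac14F^{-1}\Sigma F^{-1}\right)+O(k^{-1})\,.
\label{eq:source}
\end{equation}
Let $Z$ be the symmetric solution of $\mathsf mZF+FZ\mathsf m=-\Sigma$. It exists, is unique and is smooth in $t$, because the linear map on the left is positive definite:
\begin{equation}
\operatorname{tr}\big[Z(\mathsf mZF+FZ\mathsf m)\big]=2\big\|\mathsf m^{1/2}ZF^{1/2}\big\|^2\,.
\end{equation}
Define $\Gamma_1=\left(\begin{smallmatrix}0&FZ\\ZF&0\end{smallmatrix}\right)$. Using $\mathsf gF=F^{-1}\mathsf m/4$, we find
\begin{equation}
\mathcal A\Gamma_1+\Gamma_1\mathcal A^T=-\diag\left(\Sigma,-\tfrac14F^{-1}\Sigma F^{-1}\right).
\end{equation}
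This cancels the leading term of Eq.~\eqref{eq:source}. Hence $\Delta=\Gamma-\Gamma_0-\Gamma_1/k$ obeys the same equation as $\Gamma$ with an added source of size $O(1/k)$.

The matrix $\diag(\mathsf g,\mathsf m)\mathcal A$ is antisymmetric, so $k\mathcal A$ drops out of the time derivative of the positive form $x^T\diag(\mathsf g,\mathsf m)x$. By Gronwall's inequality, the propagator for $x$ is bounded on compact time intervals, uniformly in $k\ge1$. Duhamel's formula then gives $\Delta=O(k^{-\delta})$, and so $\Gamma=\Gamma_0+O(k^{-\delta})$ on every such interval.

In Eq.~\eqref{eq:PsiCan}, the term containing $Q$ is smaller than the one containing $\pi$ by a factor $1/k$. Multiplying the variance by $k^3/(2\pi^2)$, we obtain
\begin{equation}
\cP_\Psi=\frac{\dot\phi^TF^{-1}\dot\phi}{32\pi^2M_P^4a^2}+O(k^{-\delta})\,.
\end{equation}
Since $\dot\phi^TF^{-1}\dot\phi=2a^2\sum_Ac_A\dot\phi_A^2$, this is Eq.~\eqref{eq:PsiUV}.

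\section{Details of the late-time solution}
\label{app:late}

Here we derive the behavior of the bare perturbations used in Eqs.~\eqref{eq:bareLimit} and~\eqref{eq:limit}. Freezing during oscillations is known for one field~\cite{KodamaHamazaki}, where it extends inside the horizon~\cite{Jedamzik,Easther}. For several fields it is known at long wavelengths, as is the role of resonances~\cite{Hamazaki}. We need error estimates at fixed $k$, and obtain them by averaging and asymptotic integration~\cite{Coddington}.

We set $M_P=1$ and use Riemann normal coordinates at the minimum, with the Hessian diagonal. Then $G_{IJ}=\delta_{IJ}+O(|\phi|^2)$, and the Friedmann equation gives $|\phi|,|\dot\phi|=O(H)$. All sums are written explicitly.

\subsection{Background}

The equation of motion is
\begin{equation}
\ddot\phi_I+3H\dot\phi_I+m_I^2\phi_I+\tfrac12\sum_{J,K}V_{IJK}\phi_J\phi_K=O(H^3)\,.
\end{equation}
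Together with $\eps-\frac32=\sum_I(\dot\phi_I^2-m_I^2\phi_I^2)/(4H^2)+O(H)$, it implies
\begin{equation}
\frac{d}{dt}\left(\frac1H-\frac{\sum_I\phi_I\dot\phi_I}{4H^2}\right)=\frac32+O(H)\,.
\end{equation}
The second term in the bracket is bounded and $H\to0$. A first integration therefore gives $1/H\sim3t/2$, and a second gives
\begin{equation}
\frac1H=\frac{3t}2+O(\ln t)\,,\qquad a\propto t^{2/3}\left[1+O\left(\frac{\ln t}{t}\right)\right].
\label{eq:bg}
\end{equation}
No assumption about resonances has been used so far.

Define $B_I=t(\dot\phi_I-im_I\phi_I)$ and $b_I=e^{im_It}B_I$. These are bounded and obey
\begin{align}
\dot b_I={}&-\frac{e^{im_It}}{t}\bigg[B_I^*+\sum_{J,K}\frac{V_{IJK}\im B_J\im B_K}{2m_Jm_K}\bigg]\nonumber\\
&+O(t^{-2}\ln t)\,.
\end{align}
Expressed through $b$, each $1/t$ term oscillates with frequency $2m_I$ or $m_I\pm m_J\pm m_K$. These frequencies are nonzero in the absence of cubic resonances. Integrating by parts and using $\dot b=O(1/t)$, we find $b_I=\beta_I+O(t^{-1}\ln t)$ for constants $\beta_I$. The Friedmann equation fixes $\sum_I|\beta_I|^2=8/3$.

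For a $U(1)$-symmetric pair of fields, the conserved charge is proportional to $\im(\beta_1^*\beta_2)$. If it is nonzero, $|\re B|$ is bounded away from zero at late times, and so is $\eps=\frac98|\re B|^2+o(1)$.

\subsection{Perturbations}

Fix $k>0$ and take a real solution of Eq.~\eqref{eq:Qeq}. Define $Y_I=t(\dot Q_I-im_IQ_I)$ and $y_I=e^{im_It}Y_I$. The gradient term is $O(t^{-4/3})$, and the connection and curvature terms are $O(t^{-2})$. Using Eqs.~\eqref{eq:mass} and~\eqref{eq:bg}, we obtain
\begin{align}
\dot y_I={}&-\frac{e^{im_It}}{t}\bigg[Y_I^*+\sum_{J,K}\frac{V_{IJK}\im B_K\im Y_J}{m_Jm_K}\nonumber\\
&+\frac32\sum_J\Big(\re B_I\im B_J+\frac{m_I}{m_J}\im B_I\re B_J\Big)\im Y_J\bigg]\nonumber\\
&+O(t^{-4/3})|y|\,.
\label{eq:yeq}
\end{align}
We may replace $b$ by $\beta$ within the stated error. The coefficient of $1/t$ is then a trigonometric polynomial in $t$, acting on $y\in\mathbb C^n$ as a real-linear map.

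The two terms on the first line have zero mean. Averaging at fixed $y$, the products on the second line give
\begin{align}
\overline{e^{im_It}\re B_I\im B_J\im Y_J}&=\tfrac14\beta_I\re(\beta_J^*y_J)-d_{IJ}\,,\nonumber\\
\overline{e^{im_It}\im B_I\re B_J\im Y_J}&=-\tfrac i4\beta_I\im(\beta_J^*y_J)+d_{IJ}\,.\nonumber
\end{align}
Here $d_{IJ}=\beta_I^*\beta_Jy_J/8$ if $m_I=m_J$, and $d_{IJ}=0$ otherwise. These terms cancel in Eq.~\eqref{eq:yeq}, so equal masses need no separate treatment. The mean coefficient is $\Lambda=\Pi_+-\Pi_-$, where
\begin{align}
(\Pi_+y)_I&=\frac38\,im_I\beta_I\sum_J\frac{\im(\beta_J^*y_J)}{m_J}\,,\\
(\Pi_-y)_I&=\frac38\,\beta_I\sum_J\re(\beta_J^*y_J)\,.
\end{align}
Because $\sum_I|\beta_I|^2=8/3$, these are rank-one projectors, and $\Pi_+\Pi_-=\Pi_-\Pi_+=0$. We write $\Pi_0=1-\Pi_+-\Pi_-$.

Let $T(t)$ be a bounded primitive of the oscillating part of the coefficient, and substitute $y=(t+T)\xi$ at large $t$. This gives
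\begin{equation}
\dot\xi=\frac{\Lambda-1}{t}\,\xi+\mathcal E(t)\xi\,,\qquad\|\mathcal E\|=O(t^{-4/3})\,.
\end{equation}
Without $\mathcal E$, the propagator from $t_1$ to $t\ge t_1$ is $\Pi_++(t_1/t)\Pi_0+(t_1/t)^2\Pi_-$, which is bounded. Since $\mathcal E$ is integrable, Gronwall's inequality shows that $\xi$ is bounded. Duhamel's formula then yields $\xi=\xi_\infty+O(t^{-1/3})$, with
\begin{equation}
\xi_\infty=\Pi_+\left[\xi(t_1)+\int_{t_1}^\infty\mathcal E\,\xi\,dt\right].
\end{equation}
As $\xi_\infty$ lies in the range of $\Pi_+$, we can write $\xi_{\infty I}=-\frac32\zeta_\infty\,im_I\beta_I$. This defines a real linear functional $\zeta_\infty$ of the solution. It is not identically zero, since choosing $\xi_I(t_1)=im_I\beta_I$ at a large $t_1$ gives $\xi_\infty=\xi(t_1)+O(t_1^{-1/3})$.

Returning to the original variables, we have
\begin{equation}
Q_I=\zeta_\infty\frac{\dot\phi_I}{H}+O(t^{-1/3})\,,
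\end{equation}
and hence $\sqrt\eps\,\zeta=\sqrt\eps\,\zeta_\infty+O(t^{-1/3})$. Equation~\eqref{eq:bg} gives $\cI=a/H-\int a\,dt+\text{const}$ and $f=\frac35+O(t^{-1}\ln t)$. Inserting these results in Eq.~\eqref{eq:average}, we find
\begin{equation}
\bar\zeta=\zeta_\infty+O(t^{-1/3})\,,\qquad\Psi=\tfrac35\zeta_\infty+O(t^{-1/3})\,.
\end{equation}

The Heisenberg operator $Q_{\bf k}(t)$ is a combination of $2n$ real solutions with time-independent operator coefficients. The same estimates therefore hold for the spectra, with $A(k)=\cP_{\zeta_\infty}(k)$. The uncertainty principle makes $\Gamma$ positive definite, so the nonzero functional $\zeta_\infty$ has $A(k)>0$. This proves Eq.~\eqref{eq:bareLimit}. Equations~\eqref{eq:regLimit} and~\eqref{eq:limit} follow on including the counterterms~\eqref{eq:offset} and~\eqref{eq:PsiCT}.

\end{document}
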